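# A direct proof that functorial spectra vanish on matrix algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Berg and Heunen proved that every functor from C\*-algebras to locales that extends the Gelfand spectrum is trivial on $M_n(\mathbb C)$ for $n\ge 3$. We give a one-page proof that cites no other result, not even the Kochen–Specker theorem. It is a calculation with opens, based on one orthogonal basis with integer entries and the identity $\frac15+\frac25+\frac25=1$. The same calculation proves their results for other spectra and other target categories. Its combinatorial core refutes a Kochen–Specker colouring by examining five bases in succession, and we show that in dimension three no strategy succeeds with four.

## 1. The theorem and its known proofs

Algebras and homomorphisms are unital, and $M_n=M_n(\mathbb C)$. A locale is given by its frame of opens. A map of locales pulls opens back, preserving joins and finite meets. A locale is *trivial* if $0=1$ in its frame. A functor *extends* a spectrum if its restriction to commutative algebras is naturally isomorphic to that spectrum.

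**Theorem 1** (van den Berg–Heunen [1, Corollary 5.1]). *If $G\colon \mathbf{Cstar}^{\mathrm{op}}\to\mathbf{Loc}$ extends the Gelfand spectrum, then $G(M_n)$ is trivial for every $n\ge3$.*

### Previous work

Reyes [2] proved the version for sets and topological spaces. Van den Berg and Heunen [1] extended it to locales, toposes and quantales. For the Zariski spectrum, Ben-Zvi, Ma and Reyes [3] later replaced $\mathbb C$ by an arbitrary ring. We do not treat that generalisation.

These proofs have two parts. The first is a categorical reduction through partial algebras and limits of spectra. In [1] it uses:

- the theorem that a partial C\*-algebra is the colimit of its commutative subalgebras [4];
- Gelfand duality;
- closure of compact regular locales under limits;
- further theorems on limits for toposes and for quantales.

The second part is the Kochen–Specker theorem [5, 6], which [1] and [2] quote. It says that for $n\ge3$ one cannot mark lines of $\mathbb C^n$ so that every orthogonal basis spans exactly one marked line. The essential case is $n=3$, where the short proofs are of two kinds.

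- *Geometric proofs* propagate a constraint along a chain of directions. Examples are Bell's proof [5], its exposition by Mermin [7], and the proof of Gill and Keane [8].
- *Finite configurations* include the 33 lines of Peres and the 31 of Conway and Kochen [9]; see [10] for the current records. The simplest such proof I know is Cabello's [11], with 33 lines and 14 bases (see [12] for the history of this configuration). It applies a lemma about the 13 lines of Yu and Oh [13] to three copies of that set, and then counts.

### What is new

The theorem is known. The contribution is a proof that simplifies both parts.

1. **The reduction becomes one factorisation** $\mathbb C^2\to\mathbb C^n\to M_n$. There are no partial algebras, limits, duality theorems or choice principles, and we never need a point of $G(M_n)$.
2. **The Kochen–Specker argument becomes three short steps**, performed directly on opens and for all $n\ge3$ at once. There is no configuration to inspect, no chain or continuity argument, and no case analysis of colourings.
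3. **This argument is optimal in a precise sense.** It examines five bases in succession, where Cabello's argument examines six. Four never suffice in dimension three (Proposition 3).

Two ideas are borrowed. Probing $G(M_n)$ by commutative subalgebras comes from [2, 1]. Step 2 below is the boundary case of Bell's lemma that marked and unmarked lines cannot be too close [5, 7], written here as a single integer table. Steps 3 and 4 replace the rest of Bell's argument, and I have not seen them elsewhere.

## 2. Proof of Theorem 1

Let $L$ be the frame of opens of $G(M_n)$. We write meets in $L$ as products.

**Step 1. Every orthogonal basis gives a partition of $1$ in $L$.**

The spectrum of $\mathbb C^k$ is the discrete space $\{1,\dots,k\}$. So $G$ turns each \*-homomorphism $\varphi\colon\mathbb C^k\to M_n$ into a frame map $\varphi_*$ from the subsets of $\{1,\dots,k\}$ to $L$. For $0\ne x\in\mathbb C^n$, let $p_x$ be the orthogonal projection onto $\mathbb Cx$, and put

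$$\varphi_x(s,t)=s\,p_x+t\,(1-p_x),\qquad [x]=(\varphi_x)_*\{1\}\in L.$$

The open $[x]$ depends only on the line $\mathbb Cx$.

Given an orthogonal basis $b_1,\dots,b_n$, let $\varphi(t_1,\dots,t_n)=\sum_i t_i\,p_{b_i}$. Then $\varphi_{b_i}=\varphi\circ\delta_i$, where $\delta_i\colon\mathbb C^2\to\mathbb C^n$ puts $s$ in place $i$ and $t$ elsewhere. On spectra, $\delta_i$ sends $i$ to $1$ and every other point to $2$. By functoriality $[b_i]=\varphi_*\{i\}$, and hence

$$[b_1]\vee\dots\vee[b_n]=1,\qquad [b_i][b_j]=0\quad(i\ne j).\tag{1}$$

In particular $[x][y]=0$ whenever $x\perp y$.

If $y,z$ are orthonormal, extend $y+z,\ y-z$ to an orthogonal basis. The added vectors are orthogonal to $y$, so multiplying (1) by $[y]$ gives

$$[y]=[y][y+z]\vee[y][y-z].\tag{2}$$

Define the *overlap* of two nonzero vectors by
$$q(x,y)=\frac{|\langle x,y\rangle|^2}{\|x\|^2\|y\|^2}.$$

**Step 2. If $q(x,y)=\frac15$, then $[x][y]=0$.**

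After rescaling, $y$ is a unit vector and $x=y+2u$ for a unit vector $u\perp y$. Since $n\ge3$, there is a unit vector $z$ orthogonal to $y$ and $u$. In coordinates with respect to $y,u,z$, and for either choice of sign,

$$\begin{array}{rcl}
x=(1,2,0)&\perp&(2,-1,\pm1),\\
y=(1,0,0)&\perp&(0,\ \ 1,\pm1),\\
y\pm z=(1,0,\pm1)&\perp&(1,\ \ 1,\mp1).
\end{array}$$

The three vectors on the right are pairwise orthogonal. Extend them to an orthogonal basis; the added vectors are orthogonal to $y$. Every vector of this basis is orthogonal to one of $x$, $y$, $y\pm z$. Multiplying (1) by $[x][y][y\pm z]$ therefore gives $[x][y][y\pm z]=0$. This holds for both signs, so (2) gives $[x][y]=0$.

**Step 3. If $q(x,y)=\frac25$, then $[x][y]=0$.**

Normalise $y$ and take a unit vector $z$ orthogonal to $x$ and $y$. Passing from $y$ to $y\pm z$ preserves the inner product with $x$ and doubles the squared norm. So $q(x,y\pm z)=\frac15$. By (2) and Step 2,

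$$[x][y]\le[x][y+z]\vee[x][y-z]=0.$$

**Step 4. Conclusion.**

Every unit vector $x$ has coordinates
$$\Big(\sqrt{\tfrac15},\ \sqrt{\tfrac25},\ \sqrt{\tfrac25},\ 0,\dots,0\Big)$$
in some orthonormal basis $b_1,\dots,b_n$. Each overlap $q(x,b_i)$ is $\frac15$, $\frac25$ or $0$, so $[x]=\bigvee_i[x][b_i]=0$. Since $x$ was arbitrary, (1) now reads $0=1$. ∎

With $L=\{0,1\}$, the deduction of $0=1$ from (1) is a proof of the Kochen–Specker theorem. It works over $\mathbb R$ as well as over $\mathbb C$.

## 3. The other spectra and target categories

The next statement contains all the no-go corollaries of [1, Sections 5–7].

Quantales are unital. As for locales, their morphisms are taken in the direction opposite to the maps preserving joins, products and the unit. *Trivial* means empty for a space or scheme, degenerate for a topos, and one-element for a quantale.

**Theorem 2.** *Let $n\ge3$. Let $G$ be a contravariant functor with values in locales, topological spaces, toposes or quantales.*

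*(a) If $G$ extends the Gelfand spectrum to C\*-algebras or to von Neumann algebras, then $G(M_n)$ is trivial.*

*(b) If $G$ extends the Zariski or Pierce spectrum to rings, then $G(M_n)$ is trivial. For the Zariski spectrum, this also holds with values in ringed spaces, ringed locales, ringed toposes or schemes.*

*(c) If $G$ extends the Stone spectrum to partial Boolean algebras or to orthomodular lattices, then $G(\operatorname{Proj}M_n)$ is trivial, where $\operatorname{Proj}M_n$ consists of the projections of $M_n$.*

*Proof.* We check that Section 2 applies in each case.

*Changing the source.* The maps $\varphi_x,\varphi,\delta_i$ are morphisms of von Neumann algebras and of rings. Their restrictions to projections are morphisms of partial Boolean algebras and of orthomodular lattices.

The Zariski and Pierce spectra of $\mathbb C^k$, and the Stone spectrum of $\{0,1\}^k$, are discrete with one point for each coordinate. In each case $\delta_i$ sends $i$ to $1$ and the other points to $2$. This is all that Step 1 uses about the source.

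*Spaces and schemes.* Compose $G$ with the functor that takes the underlying locale. If $0=1$ among the opens of a space, the space is empty.

*Toposes.* Let $L$ be the distributive lattice of subobjects of the terminal object. Inverse image functors preserve finite joins and meets of such subobjects. For sheaves on a space, this lattice is naturally the lattice of opens.

Section 2 uses only finite joins, so it gives $0\cong1$ in the topos. Then $X\cong X\times1\cong X\times0\cong0$ for every object $X$, and the topos is degenerate.

*Ringed objects.* Forget the structure ring. A trivial space, locale or topos carries only the zero structure ring.

*Quantales.* Let $L$ be the quantale itself, with unit $1$ and least element $0$. Read the products in Section 2 as its multiplication. Step 1 gives (1), so every $[x]\le1$. Deleting a factor from a product of such elements can therefore only increase it.

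The calculation uses only this fact, associativity, the unit law and distributivity over finite joins. It never interchanges factors. Hence $1=0$, and $a=a1=a0=0$ for all $a\in L$. ∎

Triviality passes to every algebra $A$ that receives a morphism from $M_n$, because the induced map of lattices or quantales preserves $0$ and $1$.

## 4. Five bases are necessary

This section is not needed for the proofs above. It measures their combinatorial core by a query game of the kind used in proof complexity [14].

In each round, Prover names an orthonormal basis of $\mathbb C^3$ and Adversary marks one of its vectors. Prover may use earlier answers in choosing the next basis, and wins once two marked vectors are orthogonal. The number of rounds is the number of bases that must be examined to refute an alleged Kochen–Specker colouring.

Cabello's argument [11] is a six-round strategy. Four rounds produce two marked vectors in one copy of the Yu–Oh set. Up to symmetry and scaling they are $(1,1,1)$ and $(-1,1,1)$. The bases $\{(1,\pm1,0),(0,0,1)\}$ and $\{(1,0,\pm1),(0,1,0)\}$ then finish the game.

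**Proposition 3.** *Prover can force a win in five rounds, and cannot force one in four.*

*Proof.* For the upper bound, read Section 2 backwards. Assume that Adversary avoids losing for as long as possible.

1. Any basis gives a marked vector $x$.
2. The basis of Step 4 gives a marked $y$ with $q(x,y)\in\{\frac15,\frac25\}$.
3. If the overlap is $\frac25$, name the basis through $y+z$ and $y-z$ from Step 3. This gives a new marked $y$ with overlap $\frac15$.
4. The basis through $y+z$ and $y-z$ from Step 2 marks one of these two directions.
5. Every vector of the corresponding integer basis of Step 2 is orthogonal to a marked vector, so Prover wins.

For the lower bound we describe a strategy for Adversary. Put
$$\sigma(x,y,z)=q(x,y)+q(x,z)+q(y,z).$$
The overlaps of a vector with an orthonormal basis sum to $1$. So Adversary can mark any $x$ in round one, and some $y$ with $q(x,y)\ge\frac13$ in round two. In round three, the average of $\sigma(x,y,z)$ over the three candidates $z$ is $q(x,y)+\frac23\ge1$.

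- If some candidate has $\sigma>1$, mark it. It is not orthogonal to $x$, since Bessel's inequality would then give $\sigma=q(y,x)+q(y,z)\le1$. Likewise it is not orthogonal to $y$.
- Otherwise all candidates have $\sigma=1$. Since $\sum_z\langle x,z\rangle\langle z,y\rangle=\langle x,y\rangle\ne0$, some candidate is orthogonal to neither $x$ nor $y$. Mark it.

Now $x,y,z$ are pairwise non-orthogonal and $\sigma\ge1$.

Suppose that every vector of the fourth basis is orthogonal to one of $x,y,z$. No marked vector is orthogonal to two basis vectors: it would be proportional to the third, which would then be orthogonal to none of $x,y,z$. So each of $x,y,z$ is orthogonal to exactly one basis vector, and these basis vectors are distinct. After reordering the basis, the squared moduli of the coordinates of $x,y,z$ are

$$(0,\alpha,1-\alpha),\qquad(1-\beta,0,\beta),\qquad(\gamma,1-\gamma,0),$$

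with $0<\alpha,\beta,\gamma<1$. Any two of these vectors share exactly one nonzero coordinate. Therefore

$$\sigma=(1-\alpha)\beta+\alpha(1-\gamma)+(1-\beta)\gamma=1-\alpha\beta\gamma-(1-\alpha)(1-\beta)(1-\gamma)<1.$$

This contradicts $\sigma\ge1$, so Adversary survives round four. ∎

The final inequality is part of the compatibility criterion for three pure states of Caves, Fuchs and Schack [15].

Proposition 3 counts the bases examined along one run of the argument. It does not count all the bases that occur over all possible answers, and I claim no new record for the size of a Kochen–Specker set.
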